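# Smoothness and splitting of Hilbert schemes of points on supervarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every smooth supervariety $X$ and every length $p|q$ we determine whether the Hilbert scheme $\mathrm{Hilb}^{p|q}(X)$ is smooth. For $X$ of odd dimension one with projective reduced space, we also determine which of the smooth Hilbert schemes are split, and we show that the remaining ones are not even projected. Both answers are governed by the two-periodic complex that an odd coordinate defines on a finite subscheme.

## 1. Introduction

### 1.1. Motivation

Let $M$ be a smooth variety. The Hilbert scheme $M^{[p]}$ is smooth if $\dim M\le 2$, by a theorem of Fogarty [F]. In higher dimension it is smooth only for $p\le 3$. Cheah [Ch] extended this classification to the nested Hilbert schemes.

On a supervariety $X$ the length of a finite subscheme is a pair $p|q$, and the subschemes of that length form a superscheme $\mathrm{Hilb}^{p|q}(X)$. General foundations are given in [BHP]. The geometry has been studied mostly for supercurves of dimension $1|1$. Their divisors, which have $p=q$, were treated in [DHS]. Jang [J] proved that the Hilbert scheme of such a supercurve is smooth for all $p|q$. She also showed, by examples of length $2|1$ over $\mathbb P^1$, that it need not be split.

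These results leave two questions. Which Hilbert schemes $\mathrm{Hilb}^{p|q}(X)$ are smooth, and which of the smooth ones are split? We know of no earlier classification in either case. We answer the first question in every dimension $m|k$, and the second in every dimension $m|1$. We do not settle the second question for $k\ge2$.

### 1.2. Main result

Let $X$ be a smooth complex supervariety of dimension $m|k$ with connected quasi-projective reduced space $M$. If $m\ge1$, then $\mathrm{Hilb}^{p|q}(X)$ is non-empty exactly when $q\le kp$.

**Theorem 1.1.** *Let $m\ge 1$, $p\ge1$ and $0\le q\le kp$. Put*
$$a=\min(m,p-1),\qquad b=\min(k,q).$$
*Then $\mathrm{Hilb}^{p|q}(X)$ is smooth if and only if one of the following holds:*

1. *$a+b\le 2$;*
2. *$(a,b)=(2,1)$ and $q\ge p-1$;*
3. *$(a,b)=(1,2)$ and $q\ge 2p-1$;*
4. *$(a,b)=(2,2)$ and $q=2p$.*

The first case contains the theorems of Fogarty and Jang. Each of the other three gives smooth Hilbert schemes of unbounded length.

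If $m=0$, then $X=\mathbb A^{0|k}$ and there is an extra symmetry. Put $n=2^{k-1}$. Define the *dual length* of $p|q$ to be $(n-p)|(n-q)$ for even $k$, and $(n-q)|(n-p)$ for odd $k$.

**Theorem 1.2.** *Let $k\ge1$. A non-empty $\mathrm{Hilb}^{p|q}(\mathbb A^{0|k})$ is smooth if and only if $p|q$ or its dual length satisfies the conditions $|p-q|\le1$ and $q\le3$.*

### 1.3. Splitting

Let $H$ be a smooth superscheme and $J\subset\mathcal O_H$ the ideal generated by the odd functions. Then $H$ is *split* if $\mathcal O_H\cong\Lambda^\bullet(J/J^2)$, and *projected* if it retracts onto its reduced space. A split superscheme is projected.

If $k=1$, then $\mathcal O_X=\mathcal O_M\oplus L$ for a line bundle $L$ placed in odd degree.

**Theorem 1.3.** *Let $k=1$ and let $M$ be projective of dimension $m\ge1$. Let $0\le q\le p$ and suppose that $H=\mathrm{Hilb}^{p|q}(X)$ is smooth. Then $H$ is split in the following cases:*

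1. *$q=0$ or $q=p$;*
2. *$q=p-1$ and $L\cong\mathcal O_M$;*
3. *$M\cong\mathbb P^1$ and $L\cong\mathcal O(q+1-p)$.*

*In all other cases $H$ is not projected.*

The smoothness assumption is automatic when $M$ is a curve.

### 1.4. Ideals and two-periodic complexes

Multiplication by an odd coordinate $\theta$ turns the algebra of a finite subscheme into a two-periodic complex, that is, a matrix factorization of zero. Let $Q$ be its cohomology. (This is the functor of Duflo and Serganova [DS].)

For ideals that are homogeneous in $\theta$, the endomorphisms of $Q$ give tangent vectors to the Hilbert scheme. The equation $\theta^2=0$ obstructs these vectors when $Q$ is decomposable, which accounts for most of the singular cases. In Theorem 1.3, the question is whether the same vectors come from global odd vector fields on $X$.

### 1.5. Structure of the paper

Section 2 fixes the notation and proves three lemmas on deformations. In section 3 we construct the smooth families. In section 4 we find a singular point in every other case and so prove Theorems 1.1 and 1.2. Section 5 proves Theorem 1.3. A list of symbols closes the paper.

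## 2. Basic space and two-periodic complexes

### 2.1. Notations, conventions

We work over $\mathbb C$. Algebras $A=A_0\oplus A_1$ are supercommutative, and ideals and modules are $\mathbb Z_2$-graded. We write $\Lambda_k$ for the exterior algebra on $k$ odd generators. We write $V_{i,j}$ for the local algebra whose maximal ideal has dimension $i|j$ and square zero.

The functor $\mathrm{Hilb}^{p|q}(X)$ parametrizes closed subschemes that are finite and locally free of rank $p|q$ over the base. It is representable by the usual argument. For affine $X$, the locus where given monomials form a basis is an affine superscheme, with the entries of the multiplication matrices as coordinates. In general, every finite subset of $M$ lies in an affine open set. The tangent space at an ideal $I$ is $\mathrm{Hom}(I,\mathcal O_X/I)$.

For a superscheme $H$, let $H_{\rm bos}$ be the scheme cut out by the odd functions. It represents the restriction of $H$ to purely even bases. If $H$ is smooth, so is $H_{\rm bos}$.

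Let $M^{[q,p]}$ be the nested Hilbert scheme of ideals $I_0\subset I_1$ of colengths $p$ and $q$. We use the following classical facts [F], [Ch].

**(H)** Let $q\in\{0,p-1,p\}$. If $\dim M=2$, then $M^{[q,p]}$ is smooth and irreducible of dimension $2p$. If $\dim M\ge3$ and $p\ge4$, then it is singular.

### 2.2. The complex of an odd coordinate

Let $R=R'[\theta]$ be a polynomial superalgebra with $\theta$ odd. Consider an ideal of finite colength of the form
$$I=I_0\oplus\theta I_1,\qquad I_0\subset I_1\subset R'. \tag{2.1}$$
The cohomology of $\theta$ on $A=R/I$ is
$$Q=I_1/I_0\subset R'/I_0\subset A.$$
Note that $\theta Q=0$ and $Q\cap\theta A=0$.

For $k=1$ every ideal has the form $I_0\oplus LI_1$, and this remains true in families over an even base. Hence $\mathrm{Hilb}^{p|q}(X)_{\rm bos}=M^{[q,p]}$.

An odd tangent vector is then a pair of $\mathcal O_M$-linear maps $I_0\to L\otimes\mathcal O_M/I_1$ and $LI_1\to\mathcal O_M/I_0$. Compatibility with multiplication by $L$ says exactly that the second map kills $LI_0$ and lands in $Q$. So the odd tangent space is $N_-\oplus N_+$, where
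$$N_-=\mathrm{Hom}(I_0,L\otimes \mathcal O_M/I_1),\qquad N_+=\mathrm{Hom}(L\otimes Q,Q). \tag{2.2}$$

### 2.3. Deformations: three lemmas

Call a finite algebra *unobstructed* if its flat deformations lift along all surjections of local Artinian superalgebras.

**Lemma 2.1.** *The Hilbert scheme of $X$ is smooth at $\operatorname{Spec}A\subset X$ if and only if every local factor of $A$ is unobstructed.*

*Proof.* We may assume that $X$ is affine. Let $\mathcal A'$ be a lift of a deformation $\mathcal A$ of $A$. Since $X$ is smooth, any homomorphism $\mathcal O(X)\to\mathcal A$ lifts to $\mathcal A'$. If it reduces to the given surjection onto $A$, the lift defines a closed embedding by Nakayama's lemma.

Thus every deformation of $A$ can be embedded, and an embedded deformation lifts exactly when the underlying abstract one does. Finally, idempotents lift uniquely, so the local factors deform independently. ∎

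A finite local algebra embeds at any given point of $X$ exactly when its embedding dimension is at most $m|k$. So Lemma 2.1 lets us test an algebra in any convenient affine superspace.

**Lemma 2.2.** *Let $z$ be a closed point of a superscheme $H$ of finite type.*

1. *Suppose that a morphism from a smooth superscheme to $H$ induces an isomorphism of tangent spaces at a point over $z$. Then it is étale there, and $H$ is smooth at $z$.*
2. *Suppose that $z$ lies in the closure of the locus where $H$ is smooth of dimension $r|s$, and that $\dim T_zH\le r|s$ componentwise. Then $H$ is smooth at $z$.*

*Proof.* (1) The map of complete local rings is an isomorphism on cotangent spaces, hence surjective. Its target is a power series superalgebra, so it has a section. The section is also surjective on cotangent spaces, so both maps are isomorphisms.

(2) Embed a neighbourhood of $z$ as a closed subscheme of a connected smooth split superscheme $Y$ of dimension $r|s$. Near a smooth point of $H$ of dimension $r|s$, the ideal of $H$ in $Y$ vanishes. Since $\mathcal O_Y$ is torsion-free over the functions on its reduced space, the ideal is zero. ∎

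**Lemma 2.3.** *Let $I$ be as in (2.1), with $A$ local. If $Q$ is a direct sum of two non-zero $R'$-modules, then $A$ is obstructed.*

*Proof.* A homogeneous $R'$-endomorphism $c$ of $Q$ gives a tangent vector
$$I\longrightarrow I/I_0R=\theta I_1/\theta I_0\longrightarrow Q\subset A,\qquad f_0+\theta f_1\mapsto c(f_1).$$
Write $Q=Q_1\oplus Q_2$. There is a non-zero homogeneous map $Q_1\to Q_2$ factoring through the residue field. Let $c_1$ be this map, extended by zero on $Q_2$. Let $c_2$ be the projection onto $Q_2$.

Suppose that $A$ is unobstructed. Then the two tangent vectors extend to a flat family $\mathcal A$ over $\mathbb C[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$, where each $\epsilon_i$ has the parity of its tangent vector.

Choose homogeneous $f,g\in I_1$ such that the class of $f$ lies in $Q_1$ and $g$ represents $c_1(f)\neq0$. Reducing modulo $\epsilon_1$ and modulo $\epsilon_2$, we see that in $\mathcal A$
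$$\theta f=\epsilon_1g+\epsilon_1\epsilon_2u,\qquad \theta g=\epsilon_2g+\epsilon_1\epsilon_2u'$$
for some $u,u'$. Therefore
$$0=\theta^2f=\pm\epsilon_1\epsilon_2(g\pm\theta u).$$
By flatness, the class of $g$ in $A$ lies in $\theta A$. This contradicts $Q\cap\theta A=0$. ∎

**Corollary 2.4.** *If $j\ge1$ and $i+j\ge3$, then $V_{i,j}$ is obstructed.*

*Proof.* Here $Q$ has total dimension $i+j-1\ge2$ and is killed by the maximal ideal. ∎

## 3. Unobstructed algebras

The goal of this section is the following statement.

**Proposition 3.1.** *A local algebra of length $p|q$ is unobstructed in each of these cases:*

1. *it is generated by at most two homogeneous elements;*
2. *its embedding dimension is at most $2|1$ and $q\ge p-1$;*
3. *its embedding dimension is at most $1|2$ and $q=2p-1$;*
4. *its embedding dimension is at most $2|2$ and $q=2p$.*

### 3.1. Two generators

The odd tangent spaces of $\mathrm{Hilb}^{p|0}(\mathbb A^{2|0})$ vanish. So it is the ordinary Hilbert scheme, which is smooth by (H).

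The non-zero quotients of $\Lambda_2$ are $\mathbb C$, $\Lambda_1$, $\Lambda_2$ and $V_{0,2}$. The first three are free, hence unobstructed. The ideal $(\theta_1\theta_2)$ of the fourth has a tangent space of dimension $0|2$, spanned by the translations. So Lemma 2.2(1) applies.

The case of dimension $1|1$ is Jang's theorem [J]. We include a proof because section 5 needs the coordinates.

**Lemma 3.2.** *Let $s=p-q\ge0$. Let $g(x),h(x)$ be monic polynomials of degrees $q,s$ with even coefficients. Let $\alpha(x),\beta(x)$ be polynomials with odd coefficients, of degrees less than $q$ and $s$ respectively. Put $\theta'=\theta-\beta$. The ideals*
$$I=(F_1,F_2),\qquad F_1=gh+\alpha\theta',\qquad F_2=g\theta' \tag{3.1}$$
*define an isomorphism $\mathbb A^{p|p}\to\mathrm{Hilb}^{p|q}(\mathbb A^{1|1})$.*

*Proof.* We have $\theta'F_1=hF_2$ and $\theta'F_2=0$. Hence $F_1,F_2$ generate $I$ as a module over the polynomials in $x$. In the basis $1,\theta'$ they form a triangular matrix with monic diagonal entries. So the quotient is free of rank $p|q$ over the base.

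The resulting morphism is an isomorphism on bosonic parts, since these parametrize pairs $(gh)\subset(g)$. By (2.2), the odd tangent space is $\mathbb C[x]/(g)\oplus\mathbb C[x]/(h)$, and $\alpha,\beta$ are coordinates on it. By Lemma 2.2(1) the morphism is étale, hence an isomorphism. ∎

### 3.2. Dimension $2|1$

Let $S=\mathbb C[x,y]$ and $q\in\{p-1,p\}$. We compute the tangent spaces of $\mathrm{Hilb}^{p|q}(\mathbb A^{2|1})$. By (H), their even parts have dimension $2p$.

The ideal $I_0$ has rank one and projective dimension at most one. Together with duality on the plane, this gives
$$\dim N_-=q+\dim\mathrm{Ext}^2_S(S/I_0,S/I_1)=q+\dim\,(I_0:I_1)/I_0 .$$
The ideal $I_0:I_1$ is $S$ if $q=p$, and is a maximal ideal if $q=p-1$. In both cases $\dim N_-=2q$ and $\dim N_+=p-q$.

So the tangent spaces have constant dimension $2p|(p+q)$. By (H), the points with $I_0$ radical are dense. Their local factors are $\mathbb C$ and $\Lambda_1$, so they are smooth points. Lemma 2.2(2) proves case 2.

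### 3.3. Two odd generators

Let $S$ be an even polynomial ring, and let $A$ be a quotient of $S[\theta_1,\theta_2]$ with $q\ge2p-1$. Let $B\subset A_0$ be the image of $S$.

Since $A_1=B\theta_1+B\theta_2$, we have $q\le2\dim B$, and hence $B=A_0$. The kernel $\ell$ of $B^2\to A_1$ has dimension $2p-q\le1$. The element $c=\theta_1\theta_2\in B$ kills $A_1$, so $cB^2\subset\ell$. This forces $c=0$. Thus
$$A=B\oplus(B\theta_1\oplus B\theta_2)/\ell,\qquad \theta_1\theta_2=0. \tag{3.2}$$

*Case 4.* Here $S=\mathbb C[x,y]$, $B=S/K$ and $I=(K,\theta_1\theta_2)$. A tangent vector is determined by an $S$-linear map $K\to A$ and by the image of $\theta_1\theta_2$. By (H), the maps $K\to A$ form a space of dimension $2p|4p$. The image of $\theta_1\theta_2$ is killed by $\theta_1$, so it lies in $A_1$.

Hence the tangent space has dimension at most $2p|6p$. If $B$ is reduced, the local factors are $V_{0,2}$, and we get a smooth point of dimension exactly $2p|6p$. Such points are dense by (H), so Lemma 2.2(2) applies.

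*Case 3.* Here $B=\mathbb C[x]/(x^p)$. After a linear change of the odd variables, $I$ is generated by
$$G_1=x^p,\qquad G_2=\theta_1\theta_2,\qquad G_3=x^{p-1}\theta_2.$$
These generators satisfy
$$\theta_1G_2=0,\qquad\theta_2G_1=xG_3,\qquad\theta_1G_3=x^{p-1}G_2.$$

An even tangent vector kills $G_2$ by the first relation. Say it sends $G_1$ to $u$ and $G_3$ to $v_1\theta_1+v_2\theta_2$. The second relation gives $xv_1=0$ and $u\equiv xv_2 \bmod x^{p-1}$. This leaves at most $1+(p-1)+1=p+1$ parameters.

An odd tangent vector sends $G_1$ and $G_2$ into $A_1$, and the third relation determines its value on $G_3$. This leaves at most $4p-2$ parameters.

Finally, $I$ is a flat limit of ideals $(f,\ \theta_1\theta_2,\ \theta_2f/x)$, where $f$ is monic of degree $p$ with distinct roots and $f(0)=0$. Their quotients have $p-1$ factors $V_{0,2}$ and one factor $\Lambda_1$. They are smooth points of dimension
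$$(p-1)\cdot(1|4)+(2|2)=(p+1)|(4p-2).$$
Lemma 2.2(2) completes the proof of Proposition 3.1. ∎

## 4. Obstructed algebras

We need one singular point that does not come from Lemma 2.3.

**Lemma 4.1.** *The algebra $\mathbb C[x,y,\theta_1,\theta_2]/\big((x,y)^2,\ \theta_1\theta_2,\ y\theta_2\big)$, of length $3|5$, is obstructed.*

*Proof.* All points of $\mathrm{Hilb}^{3|5}(\mathbb A^{2|2})$ have the form (3.2), where $\ell\subset B\otimes\mathbb C^2$ is a one-dimensional submodule. The locus where $\ell$ is spanned by a tensor of rank two is open. On this locus $B$ has a two-dimensional socle at one point, so $B$ is local. The locus is therefore disjoint from the open locus where $B$ is reduced.

Our algebra lies in the closure of both. For the first, take $\ell=\langle y\theta_2+tx\theta_1\rangle$ with $t\to0$. For the second, take the three points $(0,0),(t,0),(0,t)$ and $\ell=\langle y\theta_2\rangle$. So two irreducible components of the bosonic part meet at this point. ∎

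### 4.1. Proof of Theorem 1.1

Every local factor of a subscheme of length $p|q$ has embedding dimension at most $a|b$. In particular, its length $p_i|q_i$ satisfies $q_i\le bp_i$. The non-negative numbers $bp_i-q_i$ add up to $bp-q$. So in each of the four listed cases all local factors are covered by Proposition 3.1, and the Hilbert scheme is smooth by Lemma 2.1.

For the converse, note that every length $p'|q'$ with $0\le q'\le bp'$ is realized by $p'$ distinct points carrying algebras $V_{0,j}$ with $j\le b$. So it suffices to find an obstructed factor that leaves a length of this kind. Corollary 2.4 and Lemma 4.1 supply the following factors.

| Range | Obstructed factor | Remaining length |
|---|---|---|
| $b\ge3$ | $V_{0,b}$ | $(p-1)\vert(q-b)$ |
| $b=1,\ a\ge2,\ q\le p-2$ | $V_{2,1}$ | $(p-3)\vert(q-1)$ |
| $b=2,\ a\ge1,\ q\le2p-2$ | $V_{1,2}$ | $(p-2)\vert(q-2)$ |
| $b=2,\ a\ge2,\ q=2p-1$ | the algebra of Lemma 4.1 | $(p-3)\vert(2p-6)$ |

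In the cases that are left, $a\ge3$ and one of the following holds: $b=0$; or $b=1$ and $q\ge p-1$; or $b=2$ and $q=2p$. The bosonic part of $\mathrm{Hilb}^{p|q}(\mathbb A^{3|b})$ is then $(\mathbb A^3)^{[p]}$ or $(\mathbb A^3)^{[p-1,p]}$. For $b=2$ this holds because the derivation of (3.2) with $\ell=0$ works in families over an even base, by Nakayama's lemma.

Since $p\ge4$, the bosonic part is singular by (H). The local factors of a singular point can be embedded at distinct points of $X$. So $\mathrm{Hilb}^{p|q}(X)$ is singular too. ∎

### 4.2. Proof of Theorem 1.2

The coefficient of $\theta_1\cdots\theta_k$ in a product defines a perfect pairing on $\Lambda_k$. The orthogonal complement of an ideal is its annihilator, and taking it preserves flat families. This identifies the Hilbert schemes of $\mathbb A^{0|k}$ of dual lengths.

*Smooth cases.* If $q\le2$, Proposition 3.1(1) applies. If $q=3$ and $p\in\{2,3,4\}$, then every algebra that occurs is a quotient of $\Lambda_3$. The dual length in $\Lambda_3$ is $1|(4-p)$, so these algebras are unobstructed as well.

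*Singular cases.* By duality we may assume that $p+q\le2^{k-1}$.

Suppose first that $|p-q|\ge2$. The bosonic part is projective, so it has a point fixed by a Borel subgroup of $\mathrm{GL}_k$. This is a monomial ideal that is stable under replacing $\theta_k$ by any $\theta_j$. (Its standard monomials form a near-cone in the sense of [BK].)

Take $\theta=\theta_k$ in (2.1). Then $\theta_jI_1\subset I_0$ for all $j<k$, so the maximal ideal kills $Q$. The superdimension of $Q$ is $p-q$, so $\dim Q\ge2$. Lemma 2.3 applies.

It remains to treat $|p-q|\le1$ and $q\ge4$. A simplicial complex $\Delta$ on at most $k$ vertices defines a monomial quotient of $\Lambda_k$. Its faces, including the empty one, form a basis. For a vertex $w$ and $\theta=\theta_w$, the module $Q$ is spanned by the faces $\sigma$ with $\sigma\cup\{w\}\notin\Delta$. Suppose that $\Delta$ has another vertex $v$ such that:

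- the link of $v$ is contained in the link of $w$;
- some face $\sigma$ not containing $v$ has $\sigma\cup\{w\}\notin\Delta$.

Then the basis elements of $Q$ that contain $v$, and those that do not, span complementary non-zero submodules. So the quotient is obstructed by Lemma 2.3. We now construct such complexes.

Put $r=q-1$, so that $3\le r<2^{k-2}$. Choose a complex $\Gamma$ with $r$ faces on at most $k-2$ vertices which is not a simplex, and which has an edge if $r\ge5$. If $r$ is not a power of two, no complex with $r$ faces is a simplex, and the choice is clear. If $r=2^j$, take the boundary of a simplex on $j$ vertices together with one more vertex.

Let $w$ be a vertex of $\Gamma$ that is not a cone point. If $\Gamma$ has an edge, we can choose $w$ on an edge $\{w,z\}$, because a cone point is adjacent to every other vertex. Let $u,v$ be new vertices, and write $u*$ for the cone with apex $u$. The following complexes have the required lengths and satisfy both conditions:

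- for $p=q-1$, take $\Delta=(u*\Gamma)\sqcup\{v\}$;
- for $p=q$, take $\Delta=u*(\Gamma\sqcup\{v\})$;
- for $p=q+1$ and $r\ge5$, take $u*(\Gamma\sqcup\{v\})$ together with the edge $\{v,z\}$.

Two lengths are left, $6|5$ and $5|4$, and for both we have $k\ge5$. For $6|5$, take a graph with five edges on four vertices together with an isolated vertex $v$. Any of the four vertices can serve as $w$. For $5|4$, note that the dual length in $\Lambda_4$ is $3|4$, which we have already treated. So $\Lambda_4$, and hence $\Lambda_k$, has an obstructed quotient of length $5|4$. ∎

## 5. Splitting

In this section we prove Theorem 1.3. Thus $H=\mathrm{Hilb}^{p|q}(X)$ is smooth with reduced space $M^{[q,p]}$. We put $s=p-q$.

### 5.1. The split cases

The group $\mathbb C^*$ acts on $X$ by scaling $L$, and it acts trivially on $H_{\rm bos}$. So $\mathcal O_H$ is graded and has homogeneous local coordinates. The even coordinates have weight $0$, and the odd coordinates dual to $N_\pm$ have weight $\pm1$.

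If only one odd weight occurs, the weight spaces map isomorphically onto the sheaves $J^i/J^{i+1}$, and $H$ is split. This settles the cases $q=0$ and $q=p$.

In cases 2 and 3 of the theorem, the evaluation map
$$H^0(M,L^{-1})\otimes\mathcal O\longrightarrow N_+ \tag{5.1}$$
is an isomorphism. A section of $L^{-1}$ is an odd vector field on $X$. These fields anticommute, so they define an action of a purely odd vector group $G$ on $H$. The differential of this action is (5.1).

Let $H_-\subset H$ be cut out by the functions of positive weight. It is smooth with odd tangent bundle $N_-$, hence split. The action map $G\times H_-\to H$ is an isomorphism on reduced spaces and on tangent spaces. So it is an isomorphism, and $H$ is split.

### 5.2. Comparing projections

From now on $0<q<p$ and $H$ is projected. We must show that case 2 or case 3 holds.

We use the standard first obstruction to a projection (see [DW]) in the following form. Let $\rho,\rho'$ be morphisms from an open part of $H$ to a smooth variety $Y$ that agree on the reduced space. Modulo $J^3$, the difference $\rho^*-\rho'^*$ is a derivation with values in $\Lambda^2(J/J^2)$. One of its components is a bundle map
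$$\langle\rho,\rho'\rangle:N_+\otimes N_-\longrightarrow T_Y,$$
where $T_Y$ is pulled back to the reduced space. These maps satisfy $\langle\rho,\rho'\rangle+\langle\rho',\rho''\rangle=\langle\rho,\rho''\rangle$. The identifications of tangent spaces below involve a sign that is independent of all choices, and we absorb it into this definition.

### 5.3. Curves

Let $M=C$ be a curve. Then $H_{\rm bos}=C^{(q)}\times C^{(s)}$, where $(D,E)$ corresponds to $I_1=\mathcal O(-D)$ and $I_0=\mathcal O(-D-E)$. We write $\mathcal F|_D$ for the space of sections of $\mathcal F$ on $D$, and also for the bundle formed by these spaces. Then
$$N_+=L^{-1}|_E,\qquad N_-=L(D+E)|_D,\qquad T_DC^{(q)}=\mathcal O(D)|_D.$$

**Lemma 5.1.** *On $C^{(q)}\times C^{(s)}$ there is a bundle map*
$$\Phi:\ L^{-1}|_{D+E}\otimes L(D+E)|_D\longrightarrow\mathcal O(D)|_D$$
*such that $\Phi(\gamma,\alpha)=\gamma\alpha$ whenever $\gamma$ vanishes on $E$.*

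*Proof.* We compare three morphisms to $C^{(q)}$. The first, $\rho$, comes from the projection of $H$.

The second, $\rho_0$, is defined where $D\cap E=\emptyset$. It takes the part of the subscheme supported on $D$ and intersects it with $C\subset X$.

The third, $\rho_1$, is defined near any given point $(D,E)$. Choose a rational function $x$ that is regular, unramified and injective on the support of $D+E$, and a generator $\theta$ of $L$ there. These give an étale map from a neighbourhood in $H$ to the space of Lemma 3.2. Let $\rho_1$ be given by the coordinate $g$.

Where $D\cap E=\emptyset$, the polynomial $h$ is invertible near $D$, so $F_1$ generates the ideal (3.1) there. Setting $\theta=0$ in $F_1$ gives $gh-\alpha\beta$. In particular, $\rho_0$ is well defined. Moreover, $\rho_0$ differs from $\rho_1$ by the tangent vector $-\alpha\beta/(gh)\in\mathcal O(D)|_D$.

The coordinates $\alpha$ and $\beta$ represent $\alpha\theta/(gh)\in N_-$ and $\beta\theta^{-1}\in N_+$. In invariant terms, therefore,
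$$\langle\rho_0,\rho_1\rangle(\beta,\alpha)=\beta^\natural\alpha,$$
where $\beta^\natural$ is the extension of $\beta$ by a polynomial of degree less than $s$ in the chosen chart.

On the locus $D\cap E=\emptyset$, define
$$\Phi(\gamma,\alpha)=\gamma\alpha-\langle\rho_0,\rho\rangle(\gamma|_E,\alpha).$$
In a chart this equals
$$\big(\gamma-(\gamma|_E)^\natural\big)\alpha-\langle\rho_1,\rho\rangle(\gamma|_E,\alpha).$$
Both terms are regular, the first because $\gamma-(\gamma|_E)^\natural$ vanishes on $E$. So $\Phi$ extends everywhere, and it has the stated property. ∎

The next lemma is close in spirit to the reconstruction of a bundle from its tautological bundle in [BN].

**Lemma 5.2.** *Let $W$ be a rank two bundle on $C$ with a subbundle $\mathcal O\subset W$. If the inclusion $\mathcal O(D)|_D\subset W(D)|_D$ has a retraction on $C^{(q)}$, then $\mathcal O\subset W$ has a retraction.*

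*Proof.* Suppose first that $C$ has positive genus. For $(z,D')\in C\times C^{(q-1)}$ and $D=z+D'$, consider the composition
$$W(z)|_z\to W(D)|_D\to\mathcal O(D)|_D\to\mathcal O(D)|_z.$$
It is a section of $W^\vee(\mathcal D)$, where $\mathcal D$ is the universal divisor. For fixed $z$, the sections of $\mathcal O(\mathcal D)$ on $C^{(q-1)}$ form the one-dimensional space $\mathrm{Sym}^{q-1}H^0(\mathcal O(z))$. So our section is the canonical section of $\mathcal O(\mathcal D)$ times a map $W\to\mathcal O$. That map is the identity on $\mathcal O$.

Now let $C=\mathbb P^1$, and suppose that $\mathcal O\subset W$ has no retraction. Then $W\cong\mathcal O(i)\oplus\mathcal O(j)$ with $i,j\ge1$. Put $\mathcal E_i=\mathcal O(i)(D)|_D$ on $C^{(q)}=\mathbb P^q$. It suffices to show that $\mathrm{Hom}(\mathcal E_i,\mathcal E_0)=0$ for $i\ge1$.

Let $S_i$ be the space of binary forms of degree $i$. For $i\ge0$, multiplication by the equation of $D$ gives an exact sequence
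$$0\to S_i\otimes\mathcal O(-1)\to S_{i+q}\otimes\mathcal O\to\mathcal E_i(-1)\to0.$$
So a map $\mathcal E_i\to\mathcal E_0$ is induced by a linear map $\varphi:S_{i+q}\to S_q$ with $\varphi(gS_i)\subset\mathbb Cg$ for all $g\in S_q$. A squarefree form of degree $i+q$ has two non-proportional factors of degree $q$, so $\varphi$ kills it. Such forms span $S_{i+q}$, and hence $\varphi=0$. ∎

**Proposition 5.3.** *For every $E\in C^{(s)}$, the restriction $H^0(C,L^{-1})\to L^{-1}|_E$ is bijective.*

*Proof.* *Injectivity.* Let $\sigma$ be a section of $L^{-1}$. Fix a reduced $D$ and let $E$ vary. The bundle $L(D+E)|_D$ on $C^{(s)}$ is the sum of the line bundles of the non-zero effective divisors $\{E\ni z\}$, for $z\in D$. It has no non-zero maps to the trivial bundle $\mathcal O(D)|_D$. So $\Phi(\sigma,\cdot)=0$.

If $\sigma$ vanishes on some $E$, then at that point $\Phi(\sigma,\cdot)$ is multiplication by $\sigma$. Taking $D$ general gives $\sigma=0$.

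*Surjectivity.* Fix $E$ and $\beta\in L^{-1}|_E$. Define
$$W=\{(u,v)\in\mathcal O(E)\oplus L(E)\ :\ u-\gamma v\in\mathcal O\},$$
where $\gamma$ is any local extension of $\beta$. This is an extension of $L(E)$ by $\mathcal O$. It splits exactly when $\beta$ extends to a global section of $L^{-1}$.

Taking $\gamma$ defined near $D+E$, consider the map
$$W(D)|_D\to\mathcal O(D)|_D,\qquad (u,v)\mapsto u-\gamma v+\Phi(\gamma,v).$$
By Lemma 5.1 it does not depend on $\gamma$. It is therefore a retraction defined on all of $C^{(q)}$. By Lemma 5.2, the extension $W$ splits. ∎

The proposition gives $h^0(L^{-1})=s$. It also gives $\deg L^{-1}\le s-1$, since no non-zero section vanishes on a divisor of degree $s$. If $s=1$, it follows that $L$ is trivial. If $s\ge2$, it follows that $C\cong\mathbb P^1$ and $L^{-1}\cong\mathcal O(s-1)$. This proves Theorem 1.3 for curves.

### 5.4. End of the proof of Theorem 1.3

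Let $m\ge2$. By Theorem 1.1 we have $q=p-1$, and we must show that $L$ is trivial.

Fix a subscheme $Z'$ consisting of $q-1$ distinct points of length $1|1$. Let $X^\circ$ be the complement of its support, with reduced space $M^\circ$. Taking unions gives an étale map to $H$ from the locus of disjoint pairs in
$$\mathrm{Hilb}^{2|1}(X)\times\mathrm{Hilb}^{q-1|q-1}(X).$$
Projections lift along étale maps. Restricting to the slice over $Z'$, we find that $\mathrm{Hilb}^{2|1}(X^\circ)$ is projected.

For a point of the reduced space of $\mathrm{Hilb}^{2|1}(X^\circ)$, let $z$ be the point defined by $I_1$ and let $w$ be the support of $Q$. The projection gives a morphism $\rho$ to $M^\circ$ that extends $z$. Where $z\ne w$ there is a second such morphism $\rho_0$, which intersects the part of the subscheme at $z$ with $M$.

On that locus $N_+=L^{-1}_w$ and $N_-=(T_M\otimes L)_z$. So $\Psi=\langle\rho_0,\rho\rangle$ is a section of
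$$(\mathrm{End}\,T_M\otimes L^{-1})\boxtimes L$$
outside a subset of codimension $m\ge2$ in $M\times M$. It therefore extends to $M\times M$.

We compute $\Psi$ on the diagonal of $M^\circ$. Choose étale coordinates $x,y_2,\dots,y_m$ and a generator $\theta$ of $L$. The subschemes that embed in the $(x|\theta)$-line are described by (3.1) with $g=x-u$ and $h=x-v$, together with equations
$$y_j=c_j+d_j(x-u)+\eta_j\theta'.$$
Here $c_j,d_j$ are even coordinates and $\eta_j$ are odd coordinates. Put $\rho_1=(u,c_2,\dots,c_m)$. Setting $\theta=0$ on the part at $z$ gives
$$\rho_0=\rho_1+\frac{\alpha\beta}{u-v}\,\xi-(0,\eta_2\beta,\dots,\eta_m\beta),\qquad \xi=(1,d_2,\dots,d_m).$$
The vector $\partial/\partial\alpha$ corresponds to $\xi\otimes\theta/(u-v)\in N_-$. Since $\langle\rho_1,\rho\rangle$ is regular, the vector $(\Psi\xi-\xi)/(u-v)$ is regular at $u=v$.

Hence $\Psi\xi=\xi$ on the diagonal for all values of the $d_j$, so $\Psi$ is the identity there. Its trace is then a non-zero section of $L^{-1}\boxtimes L$. Thus both $L$ and $L^{-1}$ have non-zero sections, and $L$ is trivial. ∎

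## List of symbols

| Symbol | Meaning | Section |
|---|---|---|
| $M$, $L$ | reduced space of $X$; odd part of $\mathcal O_X$ when $k=1$ | 1.2, 1.3 |
| $\Lambda_k$, $V_{i,j}$ | exterior algebra; square-zero algebra | 2.1 |
| $H_{\rm bos}$ | scheme cut out by the odd functions | 2.1 |
| $M^{[q,p]}$ | nested Hilbert scheme | 2.1 |
| $Q$ | cohomology of an odd coordinate | 2.2 |
| $N_\pm$ | summands of the odd tangent space | 2.2 |
| $\langle\rho,\rho'\rangle$ | difference of two morphisms | 5.2 |
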